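\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eop}{\hfill$\Box$}

\begin{document}
\title{Limiting laws and consistent estimation with the Bethe--Hessian for polynomially many communities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Bethe--Hessian of a sparse network is predicted to have one negative outlier for each signal eigenvalue above the Kesten--Stigum threshold. For bounded expected degree $d$, existing proofs need the number of communities $k$ to be fixed or to grow subpolynomially in the number of vertices $n$. We settle the prediction for $k\asymp n^\chi$ and every $\chi<1$. It holds if and only if $d\ge\rho_r^2$, where $r=\lfloor 1/(1-\chi)\rfloor$ and $\rho_r$ is the largest non-backtracking spectral radius of a connected graph with at most $r$ independent cycles. In particular, it holds for all $d>1$ exactly when $\chi<1/2$. After the edges on short cycles are deleted, it holds for all $d>1$ and all $\chi<1$. This gives a consistent estimator of $k$ and a spectral algorithm for weak recovery, neither of which needs the model parameters. We also derive the limits of all $k$ outliers and of their eigenvector overlaps. The upper bounds on the number of outliers and the consistency results apply to inhomogeneous random graphs with no rank assumption.
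\end{abstract}

\section{Introduction}

Spectral clustering of a network requires a rule for how many eigenvectors to keep, and a guarantee that they carry signal. At bounded average degree the adjacency matrix $A$ provides neither, since its extreme eigenvalues come from vertices of high degree. Saade, Krzakala and Zdeborov\'a (2014) proposed to use instead the Bethe--Hessian
\[
H(t)=(t^2-1)I+D-tA,
\]
where $D$ is the diagonal matrix of degrees.

Consider a stochastic block model with $n$ vertices and expected degree $d>1$. Let $k$ be the number of eigenvalues of the expected adjacency matrix above the Kesten--Stigum threshold $\sqrt d$. This is the number of communities when the model is assortative and all signals exceed the threshold. Saade et al.\ predicted that $H(\sqrt d)$ has exactly $k$ negative outliers, with eigenvectors that correlate with the communities. We study this prediction when $d$ is bounded and $k$ is a power of $n$, and we address three questions.

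The first question concerns the spectrum. For a fixed block model, the prediction is now a theorem. After partial results of Mohanty, Raghavendra and Wu (2024), Stephan and Zhu (2025) proved the count for $d\ge2$, and located the outliers for large $d$ and polylogarithmic $k$. Dong and McKenzie (2026a,b) proved the count and weak recovery for all $d>1$, and identified the limits of the outliers. For the closely related non-backtracking matrix, the theorem of Bordenave, Lelarge and Massouli\'e (2018) was extended to rank $n^{o(1)}$ by Stephan and Massouli\'e (2022). We obtain the count, the limits and the overlaps for $k$ up to $n^\chi$, for every $\chi<1$.

The second question concerns the estimation of $k$. Le and Levina (2022) and Hwang et al.\ (2024) proved consistency of Bethe--Hessian estimators when the degree diverges. Tests based on the Tracy--Widom law (Lei, 2016; Wu et al., 2026) allow $k$ to grow, but that law is not available at bounded degree. We show that the usual estimator has a sharp range of validity, described by a step function of $\chi$. Outside this range, small dense subgraphs create false outliers. A trimmed version of the estimator is consistent throughout.

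The third question concerns recovery. Chin, Mossel, Sohn and Wein (2025) achieved weak recovery above the Kesten--Stigum threshold in the symmetric model with polynomially many communities, using statistics of non-backtracking walks. They note that the guarantees for the Bethe--Hessian cover only polylogarithmic $k$. We show that the eigenvectors of the trimmed matrix achieve weak recovery for all $\chi<1$, with $k$ unknown.

Our approach is taken from the analysis of spiked covariance matrices with a diverging number of spikes by Hu, Zhang, Guo and Zhu (2020). They write the outliers as the roots of a small determinant, as in Paul (2007) and Bai and Yao (2008). They then show that the matrix in this determinant, although its size diverges, is close to a diagonal matrix in spectral norm, so that Weyl's inequality handles all spikes at once. We carry out these steps for $H(t)$. The difficulty is that the signal and the noise are not independent here, and that the degrees do not concentrate.

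To invert the noise part we use a weighted Ihara--Bass identity (Watanabe and Fukumizu, 2009), applied to the centered adjacency matrix as in Fan and Montanari (2017) and Benaych-Georges, Bordenave and Knowles (2020). Our trace estimate for self-avoiding walks follows Massouli\'e (2014) and Bordenave et al.\ (2018). That small dense subgraphs can create outliers goes back to the tangles of Friedman (2008).

\textbf{Main contributions.} First, we determine the negative spectrum of the Bethe--Hessian for bounded-degree graphs whose edge probabilities are $O(n^{-\alpha})$, for any $\alpha>0$. Second, we find the exact condition under which the prediction of Saade et al.\ holds with $n^\chi$ communities. Third, we show that deleting the edges on short cycles removes this condition, for both estimation and recovery.

Section \ref{sec:asy} contains the spectral results and Section \ref{sec:est} their statistical consequences. Section \ref{sec:ex} gives examples and discusses what remains open. The proofs are in the Supplementary Materials.

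\section{Asymptotics of the negative outliers}\label{sec:asy}

We write $\|\cdot\|$ for the spectral norm and $n_-(X)$ for the number of negative eigenvalues of $X$. An event holds with high probability (w.h.p.) if its probability tends to one. The graph $G$ has vertex set $[n]$. The constants $\alpha\in(0,1)$, $d>1$, $g>0$ and $C_0\ge1$ are fixed.

\begin{assumption}\label{a1}
The $A_{xy}$, $x<y$, are independent Bernoulli variables with means $P_{xy}$. The matrix $P$ is symmetric, with entries between $0$ and $p:=C_0n^{-\alpha}$.
\end{assumption}

\begin{assumption}\label{a2}
There is $h\in[1,C_0]^n$ with $|(Ph)_x-dh_x|\le h_x/\log^2n$ for all $x$.
\end{assumption}

We always have $A_{xx}=0$, but we allow $P_{xx}\ne0$ so that block models have exactly low rank. Let $\mu_1\ge\dots\ge\mu_n$ be the eigenvalues of $P$, with orthonormal eigenvectors $\phi_i$. Assumption \ref{a2} gives $|\mu_1-d|\le1/\log^2n$. The case $h=\mathbf 1$ is that of equal expected degrees. Put $k=\#\{i:\mu_i>\sqrt d\}$ and $\Phi_k=[\phi_1,\dots,\phi_k]$.

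\begin{assumption}\label{a3}
$\mu_k\ge\sqrt d+g$.
\end{assumption}

The basic example is the \emph{planted partition model}, which has $k$ blocks of equal size $n/k\asymp n^\alpha$ and
\begin{equation}\label{eq:pp}
P_{xy}=\frac{\mu k}{n}\,1\{x,y\text{ in the same block}\}+\frac{d-\mu}{n},\qquad \sqrt d<\mu\le d.
\end{equation}
Its nonzero eigenvalues are $d$ and $k-1$ copies of $\mu$, and $k\asymp n^\chi$ with $\chi=1-\alpha$.

The \emph{surplus} of a connected graph $F$ is $|E(F)|-|V(F)|+1$, its number of independent cycles. The non-backtracking matrix $B_F$ is indexed by directed edges. Its entry at $((x,y),(y,z))$ is $1$ if $z\ne x$, and all other entries vanish. With $\rho(\cdot)$ denoting the spectral radius, set
\[
r=\lfloor1/\alpha\rfloor,\qquad \rho_r=\sup\{\rho(B_F):F\text{ simple and connected, with surplus at most }r\}.
\]
Lemma \ref{l:finite} shows that $\rho_r(\rho_r+1)\le2r$, with equality when $r$ is a triangular number. Thus $\rho_1=1$, $\rho_3=2$ and $\rho_r\sim\sqrt{2r}$.

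Let $\ell=\lceil\sqrt{\log n}\rceil$. The \emph{trimmed graph} $G^\circ$ is obtained by deleting every edge of $G$ that lies on a cycle of length at most $\ell$. Let $H^\circ(t)$ be its Bethe--Hessian. We treat both matrices together by writing
\[
(\cH,t_0)=\bigl(H,\max\{\sqrt d,\rho_r\}\bigr)\qquad\text{or}\qquad(\cH,t_0)=\bigl(H^\circ,\sqrt d\bigr).
\]
Put $\eta_n=(\log n)^{-1/3}$ and $\delta_n=\exp\{-(\log n)^{1/7}\}$.

We now derive the determinant equation. Let the columns of $\Phi$ be the $\phi_i$ with $|\mu_i|\ge n^{-\alpha/10}$, and let $\Lambda$ be the diagonal matrix of these eigenvalues. Define
\begin{equation}\label{eq:M}
M(t)=\frac{\cH(t)}{t^2-1}+\frac{\Phi\Lambda\Phi^\top}{t},\qquad K(t)=\Phi^\top M(t)^{-1}\Phi .
\end{equation}
Whenever $M(t)$ is invertible,
\[
\det\cH(t)=(t^2-1)^n\det M(t)\,\det\{I-\Lambda K(t)/t\}.
\]
The next lemma says that $M(t)$ has no outliers, and that $K(t)$ is close to the identity in spectral norm although its size can be a power of $n$.

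\begin{lemma}\label{l:key}
Suppose Assumptions \ref{a1}--\ref{a2} hold. There is $c>0$ such that, w.h.p., for all complex $t$ with $|t|\ge t_0(1+\eta_n)$, the matrix $M(t)$ is invertible and
\[
\|K(t)-I\|\le\exp\{-c(\log n)^{1/6}\}.
\]
If in addition $t$ is real, then $M(t)\succ0$ and $\|M(t)^{-1}\Phi\|^2\le1+2C_0/(1-d/t^2)$.
\end{lemma}

As a first consequence, the inertia of $\cH(t)$ counts the eigenvalues of $P$ above $t$.

\begin{theorem}\label{t:inertia}
Suppose Assumptions \ref{a1}--\ref{a2} hold. W.h.p., for all $t\ge t_0(1+\eta_n)$,
\[
\#\{i:\mu_i>t+\delta_n\}\le n_-(\cH(t))\le\#\{i:\mu_i>t-\delta_n\}.
\]
The same bounds hold for $n_-(\cH(-t))$, with $-\mu_i$ in place of $\mu_i$.
\end{theorem}

Theorem \ref{t:inertia} needs no bound on the rank of $P$ and no separation between its eigenvalues. In comparison, Stephan and Massouli\'e (2022) work with rank $n^{o(1)}$ and edge probabilities $n^{-1+o(1)}$.

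We next take $t=\sqrt d$. Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $\cH(\sqrt d)$, and let $V\in\mathbb R^{n\times k}$ collect orthonormal eigenvectors for $\lambda_1,\dots,\lambda_k$.

\begin{theorem}\label{t:out}
Suppose Assumptions \ref{a1}--\ref{a3} hold, and that either
\begin{enumerate}
\item[(i)] $\cH=H^\circ$, or
\item[(ii)] $\cH=H$ and $d\ge\rho_r^2$.
\end{enumerate}
There is $c>0$, depending only on $d,g,C_0$, such that w.h.p.
\[
\lambda_k\le-c,\qquad\lambda_{k+1}\ge-2d\eta_n,\qquad\sigma_{\min}^2(\Phi_k^\top V)\ge c .
\]
\end{theorem}

The bound on the least singular value means that every one of the $k$ signal directions is seen by the outlier eigenspace. A block model with fixed $k$ satisfies Assumption \ref{a1} with $\alpha=3/4$. Then $r=1$, and (ii) holds for every $d>1$. This special case is due to Stephan and Zhu (2025) and Dong and McKenzie (2026a,b).

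For equal expected degrees we can identify the limits. Let $\cT$ be a Galton--Watson tree with Poisson$(d)$ offspring and root $o$, and let $H_\cT$ be its Bethe--Hessian at $t=\sqrt d$. For integers $q\ge0$, define the polynomials
\[
m_q(\mu)=\E\sum_{v\in\cT}(H_\cT^q)_{ov}\,(\mu/d)^{\operatorname{dist}(o,v)} .
\]

\begin{theorem}\label{t:lim}
For $\sqrt d<\mu\le d$, the numbers $m_q(\mu)$ are the moments of a unique probability measure $\nu_\mu$. Its restriction to $(-\infty,0)$ is a single atom, with location $z(\mu)$ and mass $w(\mu)>0$.

Suppose the conditions of Theorem \ref{t:out} hold with $h=\mathbf 1$, and put $\bar\mu_i=\min\{\mu_i,d\}$. Then there are random orthogonal $k\times k$ matrices $O$ such that, in probability,
\[
\bigl\|O\Diag\{\lambda_i\}_{i\le k}O^\top-\Diag\{z(\bar\mu_i)\}_{i\le k}\bigr\|\to0,\qquad
\bigl\|\Phi_k^\top V-\Diag\{w(\bar\mu_i)^{1/2}\}_{i\le k}\,O\bigr\|\to0 .
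\]
\end{theorem}

By Weyl's inequality, $\lambda_1,\dots,\lambda_k$ are uniformly close to the ordered values $z(\bar\mu_i)$. The functions $z$ and $w$ depend only on $d$. Hence the limits for fixed $k$, which Dong and McKenzie (2026b) describe through recursions on $\cT$, remain valid for polynomially large $k$.

\section{Consistent estimation of $k$ and of the communities}\label{sec:est}

Let $\hat d$ be any estimator with $|\hat d-d|\le3/\log^2n$ w.h.p. When $h=\mathbf 1$, the average degree has this property. In general, Theorem \ref{t:inertia} shows that $\hat d=\sup\{t>1:n_-(H^\circ(t))\ge1\}$ has it. Define $\hat k$ and $\hat k^\circ$ as the numbers of eigenvalues below $-(\log n)^{-1/4}$ of $H(\hat d^{1/2})$ and $H^\circ(\hat d^{1/2})$, respectively.

\subsection{The standard Bethe--Hessian}

\begin{theorem}\label{t:sharp}
\begin{enumerate}
\item[(i)] If Assumptions \ref{a1}--\ref{a3} hold and $d\ge\rho_r^2$, then $\PP(\hat k=k)\to1$.
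\item[(ii)] In the model \eqref{eq:pp} with $d<\rho_r^2$, there is $c>0$ such that, with probability at least $c$ for large $n$, the matrix $H(\sqrt d)$ has at least $k+cn^{1-\alpha r}$ eigenvalues below $-c$, and $\hat k>k$. If $1/\alpha$ is not an integer, this holds w.h.p.
\end{enumerate}
\end{theorem}

Thus, in the planted partition model, $\hat k$ is consistent if and only if $d\ge\rho_r^2$. The false outliers in (ii) stay away from zero, so no other vanishing cutoff removes them.

\subsection{The trimmed Bethe--Hessian}

\begin{theorem}\label{t:trim}
If Assumptions \ref{a1}--\ref{a3} hold, then $\PP(\hat k^\circ=k)\to1$.
\end{theorem}

This covers all $d>1$ and all $\alpha\in(0,1)$. The estimator uses neither $\alpha$ nor $g$. The trimming only inspects neighborhoods of radius $\ell$, so w.h.p.\ it takes time $n^{1+o(1)}$.

\subsection{Weak recovery with an unknown number of communities}

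Let $\hat V$ collect orthonormal eigenvectors for the $\hat k^\circ$ smallest eigenvalues of $H^\circ(\hat d^{1/2})$, and let $\hat V_x$ be its rows. Draw vertices $x_1,\dots,x_{\hat k^\circ}$ independently and uniformly. Give each vertex $y$ a label $\hat\sigma(y)=i$ that maximizes $\langle\hat V_y,\hat V_{x_i}\rangle/\|\hat V_{x_i}\|$, with $0/0=0$.

\begin{theorem}\label{t:rec}
Suppose Assumptions \ref{a1}--\ref{a3} hold and $k\to\infty$. Suppose also that $P_{xy}$ depends only on $(\sigma(x),\sigma(y))$ for some $\sigma:[n]\to[k]$ whose blocks have at most $C_1n/k$ vertices, where $C_1$ is fixed. Then there is $c>0$ such that w.h.p.\ $\hat k^\circ=k$ and
\[
\max_{\pi\in S_k}\frac1n\#\{y:\hat\sigma(y)=\pi(\sigma(y))\}\ge c .
\]
\end{theorem}

This is weak recovery in the sense of Chin et al.\ (2025), who proved it for the symmetric model by a different algorithm. Theorem \ref{t:rec} obtains it from the eigenvectors of one sparse symmetric matrix, and allows general connectivity between the blocks.

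\section{Examples and discussion}\label{sec:ex}

For the model \eqref{eq:pp} with $k\asymp n^\chi$, Theorem \ref{t:sharp} gives the following ranges.
\begin{center}
\begin{tabular}{c|c|c|c}
range of $\chi$&$r$&extremal graph&$\hat k$ is consistent exactly when\\\hline
$(0,1/2)$&1&a cycle&$d>1$\\
$[1/2,2/3)$&2&$K_4$ minus an edge&$d\ge\rho_2^2\approx2.31$\\
$[2/3,3/4)$&3&$K_4$&$d\ge4$\\
$[5/6,6/7)$&6&$K_5$&$d\ge9$
\end{tabular}
\end{center}
Here $\rho_2$ is the real root of $x^3=x+2$. Indeed, shortening chains of degree-two vertices cannot decrease $\rho(B_F)$. So only $K_4$ minus an edge, two triangles sharing a vertex, and two triangles joined by an edge compete, with radii about $1.52$, $1.44$ and $1.35$.

Degree correction is also covered. Take weights $\theta_x\in[1,C_0]$ such that $\sum\theta_x^2$ has the same value $s\asymp n^\alpha$ on each block. Let $P_{xy}=\theta_x\theta_y[\mu1\{\text{same block}\}+(d-\mu)/k]/s$. Assumption \ref{a2} holds with $h=\theta$, and $\hat k^\circ$ is consistent when $\sqrt d<\mu\le d$.

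Our results are asymptotic, and we report no numerical experiments. They do not cover $k=n^{1-o(1)}$ or the fluctuations of the outliers. They also do not reach the region below the Kesten--Stigum threshold in which Chin et al.\ (2025) achieve recovery for $\chi>1/2$.

\newpage
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\thelemma}{S\arabic{lemma}}
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{section}{0}\setcounter{lemma}{0}\setcounter{equation}{0}
\begin{center}{\Large\bf Supplementary Materials}\end{center}

\section{Auxiliary lemmas}

Assumptions \ref{a1}--\ref{a2} are in force and $n$ is large. The constants $c,C>0$ may change from line to line. Put $d_n=d+1/\log^2n$. Then $P^j\mathbf 1\le d_n^jh\le2C_0d^j\mathbf 1$ for $j\le\ell$. Note that $(\log n)^{O(\ell)}=n^{o(1)}$.

We use the Schur test, which says that $\|X\|^2$ is at most the product of the largest absolute row sum and the largest absolute column sum. We also use that $\|X\|\le\|Y\|$ if $|X_{xy}|\le Y_{xy}$ for all $x,y$. We write $X\approx Y$ if $\|X-Y\|\le\exp\{-c(\log n)^{1/6}\}$. This relation survives multiplication by matrices of norm at most $(\log n)^C$.

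A \emph{walk} is a sequence $\gamma=(\gamma_0,\dots,\gamma_j)$ in $[n]$ whose consecutive terms are distinct. It is \emph{non-backtracking} if $\gamma_{i+2}\ne\gamma_i$ for all $i$, and a \emph{path} if all its terms are distinct. For a matrix $Y$, put $Y_\gamma=\prod_iY_{\gamma_{i-1}\gamma_i}$. The \emph{walk sum} of $Y$ over a set $\Gamma$ of walks is the matrix whose $(x,y)$ entry is the sum of $Y_\gamma$ over the $\gamma\in\Gamma$ that go from $x$ to $y$. The \emph{pattern} of a walk, or of a tuple of walks or subgraphs, is its class under relabeling of the vertices.

Let $\tilde A,\tilde D$ be the adjacency and degree matrices of the graph that defines $\cH$. Let $W=A-P$ and $\tilde W=\tilde A-P$ off the diagonal, with zero diagonals. Define
\begin{itemize}
\item $S_j$, the walk sum of $W$ over all paths of length $j$;
\item $N_j$, the walk sum of $\tilde W$ over all non-backtracking walks of length $j$.
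\end{itemize}
Both are symmetric, and $S_0=N_0=I$. Let $\cB(x,a)$ be the ball of radius $a$ in $G$. Let $Z$ be the set of vertices on cycles of $G$ of length at most $\ell$, and let $U$ be the set of vertices within distance $2\ell$ of $Z$. We write $I_U$ for the coordinate projection onto $U$.

\begin{lemma}\label{l:finite}
Let $F$ be a finite connected simple graph with surplus $s$.
\begin{enumerate}
\item[(i)] $F$ has at most $2^s$ cycles, and at most $2^s$ paths between two given vertices.
\item[(ii)] If $s\le r$, there are at most $C(b+1)^C\rho_r^b$ non-backtracking walks of length at most $b$ between two given vertices, where $C$ depends only on $r$.
\item[(iii)] $\rho_r(\rho_r+1)\le2r$, with equality if $r=\binom q2$ for an integer $q\ge2$.
\item[(iv)] If all degrees are at least two and $1<t<\rho(B_F)$, the Bethe--Hessian $H_F(t)$ has a negative eigenvalue.
\end{enumerate}
\end{lemma}

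\begin{lemma}\label{l:local}
W.h.p., for all $x\in[n]$ and $a\le\ell$:
\begin{enumerate}
\item[(i)] $x$ has degree at most $\log n$, and $|\cB(x,a)|\le C(\log n)^3d^a$;
\item[(ii)] the subgraph induced by $\cB(x,2\ell)$ has surplus at most $r$;
\item[(iii)] $\|PI_U\|\le Cn^{-3\alpha/8}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:iso}
Let $F$ be the walk sum of $A$ or of $W$ over a deterministic set of walks of length at most $2\ell$. Then $\PP\{\|P(F-\E F)P\|>n^{-\alpha/3}\}\le1/n$.
\end{lemma}

\begin{lemma}\label{l:saw}
W.h.p., $\|S_j\|\le(\log n)^Cd^{j/2}$ for all $j\le\ell$.
\end{lemma}

\begin{lemma}\label{l:nb}
There are diagonal matrices $0\preceq\Theta_j\preceq2C_0d^jI$, with $\Theta_0=I$, such that w.h.p., for all $0\le i,j\le\ell$,
\[
\|N_j\|\le(\log n)^Ct_0^j,\qquad\|P(N_iN_j-1\{i=j\}\Theta_j)P\|\le n^{-\alpha/4}.
\]
\end{lemma}

These lemmas are proved in Section \ref{sec:aux}.

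\section{Proofs of main results}

\subsection{Proof of Lemma \ref{l:key}}

We work on the events of Lemmas \ref{l:local} and \ref{l:nb}. Let $\tilde W^{\circ i}$ be the entrywise power. Define $J_0=I$, $J_i=-\tilde W^{\circ i}$ for odd $i$, and $J_i=\Diag(\tilde W^{\circ i}\mathbf 1)$ for even $i\ge2$. We first show that
\begin{equation}\label{eq:rec}
\sum_{i=0}^jJ_iN_{j-i}=0,\qquad j\ge1 .
\end{equation}
Let $N_j^{(q)}$ be defined like $N_j$, but with the weight of the first step raised to the power $q$. Set $N_j^{(q)}=0$ for $j\le0$, and $N_{-1}=0$. For odd $q$, the product $\tilde W^{\circ q}N_{j-1}$ equals $N_j^{(q)}$ plus the contribution of the walks that begin $x,z,x$. Such a walk continues with a non-backtracking walk of length $j-2$ from $x$ whose first step is not to $z$. Hence
\[
N_j^{(q)}=\tilde W^{\circ q}N_{j-1}-J_{q+1}N_{j-2}+N_{j-2}^{(q+2)} .
\]
Iterating from $N_j=N_j^{(1)}$ gives \eqref{eq:rec}.

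Let $|t|\ge t_0(1+\eta_n)$, and put
\[
J(t)=\sum_{i\ge0}t^{-i}J_i,\qquad R(t)=\sum_{j=0}^\ell t^{-j}N_j .
\]
We have $\|J_i\|\le2\log n$ for all $i$, and $\|R(t)\|\le(\log n)^C$. By \eqref{eq:rec}, only terms with $i+j>\ell$ remain in $J(t)R(t)-I$. Therefore
\[
\|J(t)R(t)-I\|\le(\log n)^C\sum_{j\le\ell}t_0^j|t|^{-\ell}\le(\log n)^C(1+\eta_n)^{-\ell},
\]
and so $J(t)R(t)\approx I$.

For $i\ge2$, the absolute row sums of $\tilde W^{\circ i}-\tilde A$ are at most $2ip\log n$. Also $\tilde W\approx\tilde A-P$ and $P\approx\Phi\Lambda\Phi^\top$. Summing the geometric series,
\[
J(t)\approx I+\frac{\tilde D-t\tilde A}{t^2-1}+\frac Pt\approx M(t).
\]
Thus $M(t)R(t)\approx I$. It follows that $M(t)$ is invertible and
\begin{equation}\label{eq:inv}
M(t)^{-1}\approx R(t),
\end{equation}
uniformly in $t$. Since $M(t)\to I$ as $|t|\to\infty$, continuity gives $M(t)\succ0$ for real $t$.

As $\Phi=P\Phi\Lambda^{-1}$, we have $\|\Phi^\top X\Phi\|\le n^{\alpha/5}\|PXP\|$ for every $X$. Lemma \ref{l:nb} with $i=0$ now gives $K(t)\approx\Phi^\top R(t)\Phi\approx I$. For real $t$, the same lemma gives
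\[
\Phi^\top M(t)^{-2}\Phi\approx\sum_{j\le\ell}t^{-2j}\Phi^\top\Theta_j\Phi\preceq\frac{2C_0}{1-d/t^2}I .
\]
\eop

\subsection{Proof of Theorem \ref{t:inertia}}

Let $t$ be real with $|t|\ge t_0(1+\eta_n)$, and put $Y=M(t)^{-1/2}\Phi$. By \eqref{eq:M},
\[
M(t)^{-1/2}\cH(t)M(t)^{-1/2}=(t^2-1)(I-Y\Lambda Y^\top/t).
\]
Since $Y^\top Y=K(t)$, the nonzero eigenvalues of $Y\Lambda Y^\top$ are those of $K(t)^{1/2}\Lambda K(t)^{1/2}$. This matrix is $\approx\Lambda$. By Weyl's inequality, its ordered eigenvalues differ from those of $\Lambda$ by less than $\delta_n$. Sylvester's law of inertia gives the result for both signs of $t$.
\eop

\subsection{Proof of Theorem \ref{t:out}}

In both cases $t_0=\sqrt d$. Write $t=\sqrt d$ and $\Lambda_k=\Diag\{\mu_1,\dots,\mu_k\}$.

We begin with a lower bound on $\cH(t)$. Let $t'=t(1+\eta_n)$, and let $\Lambda'$ be $\Lambda$ with $\mu_1,\dots,\mu_k$ replaced by zero. Then $\Lambda'\preceq tI$ and $t<t'-\delta_n$. The preceding proof, applied to $\Lambda'$, gives
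\[
\cH(t')+(t'-1/t')\Phi_k\Lambda_k\Phi_k^\top=(t'^2-1)\{M(t')-\Phi\Lambda'\Phi^\top/t'\}\succ0 .
\]
Since $\cH(t)/t=(t-1/t)I+\tilde D/t-\tilde A$ and $\tilde D\succeq0$, we have $\cH(t)/t\succeq\cH(t')/t'-2(t'-t)I$. Hence
\begin{equation}\label{eq:low}
\cH(t)\succeq-t\mu_1\Phi_k\Phi_k^\top-2d\eta_nI ,
\end{equation}
which proves $\lambda_{k+1}\ge-2d\eta_n$.

Next, fix $\tau\in(0,1)$, and put $s=t+\tau$ and $X=M(s)^{-1}\Phi_k$. Lemma \ref{l:key} gives
\[
X^\top M(s)X\approx I,\qquad X^\top\Phi\Lambda\Phi^\top X\approx\Lambda_k,\qquad\|X\|^2\le C/\tau .
\]
The matrix $-X^\top M'(s)X$ is a principal block of $K'(s)$. Cauchy's estimate for $K-I$ on the circle of radius $\tau/2$ about $s$ shows that $K'(s)\approx0$. From $\cH(s)=(s^2-1)M(s)-(s-1/s)\Phi\Lambda\Phi^\top$ we obtain
\[
X^\top\cH(s)X\approx(s^2-1)(I-\Lambda_k/s),\qquad X^\top\cH'(s)X\approx2sI-(1+s^{-2})\Lambda_k .
\]
As $\cH(t)=\cH(s)-\tau\cH'(s)+\tau^2I$ and $\Lambda_k\succeq(t+g)I$, it follows that
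\begin{equation}\label{eq:test}
X^\top\cH(t)X\preceq\{-(d-1)g/t+C\tau+o(1)\}I ,
\end{equation}
where $C$ depends only on $d$ and $C_0$. Choose $\tau$ so small that the right side is at most $-c_1I$, with $c_1>0$. Then $X$ has rank $k$, and the min--max principle gives $\lambda_k\le-c_1\tau/C$.

Finally, if $v$ is a unit vector in the column space of $V$, then \eqref{eq:low} gives $t\mu_1\|\Phi_k^\top v\|^2\ge-\lambda_k-2d\eta_n$. This proves the last assertion.
\eop

\subsection{Proof of Theorem \ref{t:lim}}

Write $H=H(\sqrt d)$, and likewise for $H^\circ$ and $\cH$.

\emph{Step 1: moments.} The matrix $H^q$ is a linear combination of words in $A$ and $D$. Since $D_{xx}=\sum_yA_{xy}A_{yx}$, each word is a walk sum of $A$. We group its walks by pattern.

A pattern containing a cycle contributes $O(p)$ to the row and column sums of the expectation. Consider a tree pattern with $e$ edges whose endpoints are at distance $j$. Allowing non-injective labelings changes the row and column sums by $O(p)$. Summing out the branches off the path between the endpoints then gives $d^{e-j}P^j$, with entrywise relative error $o(1)$, because $h=\mathbf 1$. The expected number of root-preserving embeddings of this pattern in $\cT$ is $d^e$. So it contributes $d^{e-j}\mu^j$ to the corresponding term of $m_q(\mu)$. Hence $\|\E H^q-m_q(P)\|\to0$.

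Lemma \ref{l:iso} controls $P(H^q-\E H^q)P$. The matrix $H^q-(H^\circ)^q$ has norm at most $(\log n)^{C}$ and its nonzero rows lie in $U$, so Lemma \ref{l:local}(iii) controls the effect of trimming. Therefore, in probability,
\begin{equation}\label{eq:mom}
\|\Phi_k^\top\cH^q\Phi_k-\Diag\{m_q(\bar\mu_i)\}\|\to0 .
\end{equation}

\emph{Step 2: spectral measures.} A word of length $q$ has at most $(q+1)!$ patterns, each with at most $q$ edges. So $|m_q(\mu)|\le C^qq!$ uniformly on $[0,d]$, and any measure with moments bounded in this way is determined by them.

The model \eqref{eq:pp} with two blocks satisfies our assumptions with $\alpha=3/4$ and $k=2$. In that model, \eqref{eq:mom} shows that $m_q(\mu)$ is a limit of moment sequences. So $\nu_\mu$ exists and is unique.

In the general model, we claim that for bounded continuous $f$, in probability,
\begin{equation}\label{eq:f}
\Bigl\|\Phi_k^\top f(\cH)\Phi_k-\Diag\Bigl\{\int f\,d\nu_{\bar\mu_i}\Bigr\}\Bigr\|\to0 .
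\end{equation}
Pass to a subsequence along which \eqref{eq:mom} holds almost surely for all $q$, and fix an outcome. Let $a\in\mathbb R^k$ be a unit vector whose quadratic form attains the norm in \eqref{eq:f}. Along a further subsequence, the measures $\sum_ia_i^2\delta_{\bar\mu_i}$ converge to some $\pi$. The spectral measure of $\cH$ at $\Phi_ka$ and the mixture $\sum_ia_i^2\nu_{\bar\mu_i}$ both have moments converging to $\int m_q\,d\pi$. They thus have the same weak limit, which proves \eqref{eq:f}.

\emph{Step 3: the negative atom.} Return to the two-block model, with $\mu\ge\sqrt d+g$. By Theorem \ref{t:out} and \eqref{eq:low}, w.h.p.\ $\lambda_1,\lambda_2\in[-2d^{3/2},-c]$ and $\lambda_3\ge-o(1)$. Pass to a subsequence and an outcome along which these bounds and \eqref{eq:mom} hold, and along which $\lambda_1$, $\lambda_2$ and $\Phi_2^\top V$ converge. On $(-\infty,0)$, we get an identity of matrix-valued measures
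\[
\Diag\{\nu_d,\nu_\mu\}=y_1y_1^\top\delta_{z_1}+y_2y_2^\top\delta_{z_2},\qquad y_1y_1^\top+y_2y_2^\top\succeq cI,
\]
with $z_1,z_2\in[-2d^{3/2},-c]$. The ranks of the atoms on the right add up to at most two. Both $\nu_d$ and $\nu_\mu$ have positive mass on $(-\infty,0)$, so each has exactly one atom there. Moreover $w(\mu)\ge c$ and $z(\mu)\in[-2d^{3/2},-c]$, uniformly for $\mu\in[\sqrt d+g,d]$.

\emph{Step 4: conclusion.} Let $f_0$ be continuous, equal to $1$ on $(-\infty,-c]$ and to $0$ on $[-c/2,\infty)$. Apply \eqref{eq:f} to $f_0(x)$ and to $\max\{x,-2d^{3/2}\}f_0(x)$. With $Y=\Phi_k^\top V$, Theorem \ref{t:out} gives, in spectral norm,
\[
YY^\top=\Diag\{w(\bar\mu_i)\}+o_p(1),\qquad Y\Diag\{\lambda_i\}Y^\top=\Diag\{w(\bar\mu_i)z(\bar\mu_i)\}+o_p(1).
\]
Since $w(\bar\mu_i)\ge c$, the matrix $\Diag\{w(\bar\mu_i)\}^{-1/2}Y$ is within $o_p(1)$ of its orthogonal polar factor $O$. Both assertions follow.
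\eop

\subsection{Proofs of Theorems \ref{t:sharp} and \ref{t:trim}}

All degrees are at most $\log n$ w.h.p., so
\begin{equation}\label{eq:plug}
\|\cH(\hat d^{1/2})-\cH(\sqrt d)\|\le C/\log n .
\end{equation}
Since $\eta_n\ll(\log n)^{-1/4}\ll1$, Theorem \ref{t:out} implies Theorem \ref{t:sharp}(i) and Theorem \ref{t:trim}.

We turn to Theorem \ref{t:sharp}(ii). Choose a connected graph $F$ with surplus $s\le r$ and $\rho(B_F)>\sqrt d$. Deleting leaves does not change $\rho(B_F)$, so we may assume that all degrees are at least two. By Lemma \ref{l:finite}(iv), $H_F(\sqrt d)$ has an eigenvalue $-c_2<0$.

Let $\mathcal N$ be the number of connected components of $G$ that are isomorphic to $F$ and lie inside one block. Put $v=|V(F)|$ and $m=n/k$. A given set of $v$ vertices in a block is such a component with probability of order $m^{-(v-1+s)}$. Hence
\[
\E\mathcal N\asymp km^{1-s}=nm^{-s}\ge cn^{1-\alpha r}.
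\]
Two distinct sets that overlap cannot both be components. For disjoint sets, the joint probability is $1+O(p)$ times the product. So $\operatorname{Var}\mathcal N\le\E\mathcal N+O(p)(\E\mathcal N)^2$. By the Paley--Zygmund inequality, $\mathcal N\ge\E\mathcal N/2$ with probability bounded away from zero. By Chebyshev's inequality, this holds w.h.p.\ if $\alpha r<1$.

Let $X$ be the matrix in \eqref{eq:test} for $\cH=H^\circ$, and let $U'$ be the set of vertices within distance $\ell$ of $Z$. Put $Q=A+P$. Entrywise, $|N_j|\le Q^j$. Expanding at the first factor $P$ gives, for $j\le\ell$,
\[
I_{U'}Q^jP\le\sum_{a=0}^jI_{U'}A^aI_UPQ^{j-a}\quad\text{entrywise}.
\]
So $\|I_{U'}N_jP\|\le n^{-\alpha/3}$ by Lemma \ref{l:local}. With \eqref{eq:inv} and $\Phi_k=P\Phi_k\Lambda_k^{-1}$, this gives $I_{U'}X\approx0$.

The difference $H(\sqrt d)-H^\circ(\sqrt d)$ is supported on $Z\times Z$ and has norm $O(\log n)$. Therefore $X^\top H(\sqrt d)X\preceq-(c_1/2)I$. The $\mathcal N$ components lie in $U'$ and supply orthonormal vectors, the columns of a matrix $Y$, with $H(\sqrt d)Y=-c_2Y$. Thus $X^\top H(\sqrt d)Y\approx0$, and
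\[
[X,Y]^\top H(\sqrt d)[X,Y]\preceq-cI,\qquad\|[X,Y]\|\le C .
\]
Hence $H(\sqrt d)$ has at least $k+\mathcal N$ eigenvalues below a negative constant. By \eqref{eq:plug}, $\hat k\ge k+\mathcal N$.
\eop

\subsection{Proof of Theorem \ref{t:rec}}

Write $\mathcal C(x)$ for the block of $x$, and let $m$ be the largest block size, so that $n/k\le m\le C_1n/k$. The columns of $\Phi_k$ span the vectors that are constant on blocks. By Theorem \ref{t:out}, \eqref{eq:plug} and the Davis--Kahan theorem, w.h.p.\ $\Pi=\hat V\hat V^\top$ is a projection of rank $k$ with
\[
\sum_x\sum_{y\in\mathcal C(x)}\Pi_{xy}\ge c_3n
\]
for a constant $c_3>0$. We condition on such a graph.

Let $s(x,y)=\Pi_{xy}/\Pi_{xx}^{1/2}$ be the score used by the algorithm. It satisfies $\sum_ys(x,y)^2\le1$. Put $\theta=c_3/(2\sqrt{C_1})$ and $\mathcal S_x=\{y:s(x,y)\ge\theta/\sqrt m\}$. Then $|\mathcal S_x|\le m/\theta^2$. Let $g_y=\#\{x\in\mathcal C(y):y\in\mathcal S_x\}$. By the Cauchy--Schwarz inequality and $\tr\Pi=k$,
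\[
c_3n\le\sum_x\Pi_{xx}^{1/2}\bigl(\theta\sqrt m+|\mathcal S_x\cap\mathcal C(x)|^{1/2}\bigr)\le\frac{c_3n}2+\Bigl(k\sum_yg_y\Bigr)^{1/2}.
\]
So $\sum_yg_y\ge c_4nm$ for a constant $c_4>0$.

Let $\mathcal D_y=\mathcal C(y)\cup\{x:y\in\mathcal S_x\}$. We have $\sum_y|\mathcal D_y|\le nm(1+\theta^{-2})$ and $g_y\le m$. Hence, for a large constant $L$, the vertices with $|\mathcal D_y|\le Lm$ contribute at least $c_4nm/2$ to $\sum_yg_y$.

Let $\mathcal E_y$ be the event that exactly one of the $k$ draws lies in $\mathcal D_y$, and that this draw $x_i$ satisfies $x_i\in\mathcal C(y)$ and $y\in\mathcal S_{x_i}$. On $\mathcal E_y$, we have $\hat\sigma(y)=i$, and $x_i$ is the only draw in $\mathcal C(y)$. So a single permutation labels correctly all $y$ for which $\mathcal E_y$ occurs. Moreover,
\[
\sum_y\PP(\mathcal E_y)=\sum_y\frac{kg_y}n\Bigl(1-\frac{|\mathcal D_y|}n\Bigr)^{k-1}\ge cn .
\]
Changing one draw alters at most $2m(1+\theta^{-2})$ of the events. By the Efron--Stein inequality, the number of events that occur has variance $O(km^2)=O(n^2/k)$. Chebyshev's inequality completes the proof.
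\eop

\section{Proofs of auxiliary lemmas}\label{sec:aux}

We use the following count several times. Take a connected multigraph with $O(\ell)$ edges and surplus $s$, loops allowed, and attach $P$ or $P^2$ to each edge. Fix the label of one vertex. Summing over the labels of the other vertices,
\begin{equation}\label{eq:count}
\sum_{\text{labelings}}\ \prod_{\text{edges}}(\text{attached entry})\le n^{o(1)}p^s .
\end{equation}
Indeed, each edge outside a spanning tree contributes at most $Cp$, and the tree can be summed leaf by leaf because the row sums are bounded. Also, a bounded number of walks or connected subgraphs of size $O(\ell)$ has only $\ell^{O(\ell)}=n^{o(1)}$ patterns.

\subsection{Proof of Lemma \ref{l:finite}}

(i) The cycle space over $\mathbb F_2$ has $2^s$ elements. The edge sets of two paths with the same endpoints differ by an element of this space.

(ii) Call the two vertices $x$ and $y$. Repeatedly delete leaves other than $x$ and $y$, which the walks cannot visit. Mark $x$, $y$ and the vertices of degree at least three. There are at most $2r+2$ marked vertices, joined by at most $3r+1$ chains of degree-two vertices. Shorten every chain longer than three to length three. The result $F'$ is simple, has surplus $s$, and has at most $9r+3$ edges. The walks from $x$ to $y$ traverse whole chains, so they map injectively to non-backtracking walks in $F'$ of no greater length. There are finitely many possible $F'$, each with $\rho(B_{F'})\le\rho_r$, and $\rho_r\ge1$. The Jordan form of $B_{F'}$ gives the bound.

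(iii) We may assume that $\rho=\rho(B_F)>1$ and that all degrees are at least two. The Ihara--Bass formula (Bass, 1992) states that $\det(tI-B_F)=(t^2-1)^{s-1}\det H_F(t)$. As $\rho$ is an eigenvalue of $B_F$, there is a real unit vector $v$ with $H_F(\rho)v=0$. Since $D_F\succeq A_F$,
\[
0\ge(\rho-1)(\rho+1-v^\top A_Fv).
\]
So the largest eigenvalue $\lambda$ of $A_F$ is at least $\rho+1$. We now use the argument of Hong, Shu and Fang (2001). For every vertex $x$,
\[
\sum_{y\sim x}\deg y\le2|E(F)|-\deg x-2(|V(F)|-1-\deg x)=2s+\deg x .
\]
Thus $(A_F^2-A_F)\mathbf 1\le2s\mathbf 1$. Pairing with the Perron vector gives $\lambda(\lambda-1)\le2s$, so $\rho(\rho+1)\le2s$. The clique $K_{q+1}$ has surplus $\binom q2$ and radius $q-1$, so it gives equality.

(iv) Suppose that $t>1$ and $H_F(t)\succeq0$. By the Perron--Frobenius theorem, $H_F(t)v=\lambda v$ for some $\lambda\ge0$ and some $v$ with positive entries. Define $f(x,y)=tv_y-v_x$ on directed edges. Direct computation gives
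\[
(B_Ff)(x,y)=tf(x,y)-\lambda v_y\le tf(x,y).
\]
If $f(x,y)\le0$, then $f(y,z)\le0$ for some neighbor $z\ne x$ of $y$. Repeating this gives an infinite walk along which $v$ decreases by a factor of at least $t$ at every step, which is impossible. So $f>0$, and $B_Ff\le tf$ implies $\rho(B_F)\le t$.
\eop

\subsection{Proof of Lemma \ref{l:local}}

(i) The degree bound follows from Chernoff's inequality, since the expected degrees are bounded. Let $Y_a$ be the sum of $h_y$ over the vertices at distance exactly $a$ from $x$. Given the exploration up to depth $a$, the variable $Y_{a+1}$ is a sum of independent terms in $[0,C_0]$, with mean at most $d_nY_a$. Put $y_a=(\log n)^3\{d_n(1+1/\ell)\}^a$. On $\{Y_a\le y_a\}$, the conditional probability that $Y_{a+1}>y_{a+1}$ is at most
\[
\exp\{-d_ny_a/(3C_0\ell^2)\}\le\exp(-c\log^2n).
\]
Take a union bound over $x$ and $a$, and use $y_a\le C(\log n)^3d^a$.

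(ii) If the claim fails, take $r+1$ edges outside a breadth-first tree of the ball, together with the tree paths from their endpoints to $x$. This is a connected subgraph with $O(\ell)$ edges and surplus $r+1$. By \eqref{eq:count}, the expected number of such subgraphs is at most $n^{1+o(1)}p^{r+1}$. This tends to zero because $\alpha(r+1)>1$.

(iii) Every $y\in U$ lies in a connected subgraph of $G$ that contains a cycle and has at most $3\ell$ edges. Fix $x$ and an integer $q>8/\alpha$. Then $\E(\sum_{y\in U}P_{xy})^q$ is at most the sum, over $q$ such subgraphs with distinguished vertices $y_1,\dots,y_q$, of $\prod_iP_{xy_i}\prod_eP_e$. Here $e$ runs over the edges of their union. Each component of the union has at least as many edges as vertices. Adding a new root labeled $x$ and its $q$ links gives a connected multigraph with surplus at least $q$. By \eqref{eq:count}, the moment is at most $n^{o(1)}p^q$.

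Markov's inequality and a union bound show that w.h.p.\ all row sums of $PI_U$ are at most $n^{-3\alpha/4}$. Its column sums are bounded, so the Schur test applies.
\eop

\subsection{Proof of Lemma \ref{l:iso}}

Let $Y\in\{A,W\}$ be the weight matrix, and put $\bar F=F-\E F$ and $q=\lceil7/\alpha\rceil$. Then
\[
\|P\bar FP\|^{2q}\le\tr\{(\bar FP^2\bar F^\top P^2)^q\}.
\]
The trace is a sum over $2q$ walks $\gamma^1,\dots,\gamma^{2q}$ whose endpoints are linked cyclically by $2q$ entries of $P^2$. Each term carries the factor $\prod_i(Y_{\gamma^i}-\E Y_{\gamma^i})$.

This factor has mean zero unless every walk shares an edge with another one. In that case the union of the walks has at most $q$ components. Since $|\E Y_e^a|\le P_e$ for all $a\ge1$, the mean is at most $4^q\prod_eP_e$ in absolute value, where $e$ runs over the union. The union and the links together form a connected multigraph with surplus at least $2q-(q-1)=q+1$. By \eqref{eq:count},
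\[
\E\|P\bar FP\|^{2q}\le n^{1+o(1)}p^{q+1}.
\]
Markov's inequality bounds the probability in the lemma by $n^{1-q\alpha/3+o(1)}\le1/n$.
\eop

\subsection{Proof of Lemma \ref{l:saw}}

Let $1\le j\le\ell$, $m=\lfloor(\alpha/3)\log n\rfloor$ and $L=2m\ell$. Expand $\E\tr S_j^{2m}$ over closed walks made of $2m$ consecutive paths of length $j$. A walk contributes zero unless every edge is used at least twice. In that case its graph $F$ has at most $mj$ edges, and it contributes at most $\prod_{e\in F}P_e$. Let $s$ be the surplus of $F$.

We first count patterns. Mark the $2m$ endpoints of the paths and the vertices of degree at least three. Every leaf of $F$ is an endpoint, so unmarked vertices have degree two. Since $\sum_x(\deg x-2)=2s-2$, there are at most $4m+2s$ marked vertices. They are joined by at most $4m+3s$ chains. Listing the two ends and the length of each chain, and the sequence of endpoints, takes at most $L^{C(m+s)}$ choices. Given these, each of the $2m$ paths has at most $2^s$ choices, by Lemma \ref{l:finite}(i). So there are at most $L^{C(m+s)}4^{ms}$ patterns with surplus $s$.

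We next sum over labelings. Consider a rooted tree with $e$ edges and $b$ childless vertices, and give its root the label $x$. The sum of $\prod P$ over the other labels is at most $d_n^eC_0^{b-1}h_x$. This follows by induction on the tree from $Ph\le d_nh$ and $1\le h_x\le C_0$. A spanning tree of $F$ has at most $mj$ edges and at most $2m+2s$ leaves. Each of the other $s$ edges contributes at most $p$. Therefore
\[
\E\tr S_j^{2m}\le n\,d_n^{mj}(C_0^2L^C)^m\sum_{s\ge0}(C_0^2L^C4^mp)^s .
\]
As $4^m\le n^{\alpha/2}$, the series is at most $2$. Also $d_n^j\le2d^j$, $L\le\log^2n$, and $n^{1/m}$ is bounded. Markov's inequality gives $\|S_j\|\le(\log n)^Cd^{j/2}$ with probability at least $1-1/n$. A union bound over $j$ finishes the proof.
\eop

\subsection{Proof of Lemma \ref{l:nb}}

We work on the events of Lemmas \ref{l:local} and \ref{l:saw}. Put $Q=A+P$, whose row sums are at most $\Delta=2\log n$. Expand every factor in $N_j$ and $S_j$ into a \emph{graph step}, with weight $\tilde A$ or $A$ respectively, and a \emph{mean step}, with weight $-P$. This gives
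\[
N_j-S_j=T_j+E_j,
\]
where $T_j$ collects the terms without mean steps and $E_j$ collects the others. We use repeatedly that a non-backtracking walk in $G$ of length at most $\ell$ is either a path or contains a cycle, whose vertices lie in $Z$.

\emph{Step 1: terms with a mean step.} The mean steps cut a walk into segments, each of which is a non-backtracking walk in $G$, possibly of length zero. A term cancels between $N_j$ and $S_j$ unless it repeats a vertex or uses a deleted edge as a graph step. So each remaining term is of one of two kinds.
\begin{enumerate}
\item[(a)] Some segment visits $Z$. Then some mean step has an endpoint in $U$. The absolute weights of these terms are dominated entrywise by $\sum_{i=1}^jQ^{i-1}(I_UP+PI_U)Q^{j-i}$. This matrix has norm at most $2\ell\Delta^\ell\|PI_U\|$.
\item[(b)] Two segments share a vertex. Then some mean step lands within distance $\ell$ of a vertex visited earlier. Given the earlier part of the walk, this step has total weight at most $p\ell\Delta^\ell$. These terms therefore have absolute row sums at most $p\ell^2\Delta^{2\ell}$. Their absolute column sums are at most $\Delta^\ell$, since they are dominated by $Q^j$.
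\end{enumerate}
By Lemma \ref{l:local}(iii) and the Schur test, $\|E_j\|\le n^{-3\alpha/8+o(1)}$.

\emph{Step 2: terms without mean steps.} For $z,z'\in Z$ and $y\in[n]$, let $L_a(z,y)$ count the paths of length $a$ in $G$ from $z$ to $y$. Let $\Xi_b(z,z')$ count the non-backtracking walks of length $b$ in $G$ from $z$ to $z'$.

A ball of radius $\ell$ contains at most $2^r\ell$ vertices of $Z$, because the short cycles through them lie in a ball of radius $2\ell$. By Lemmas \ref{l:finite} and \ref{l:local}, for $a\le\ell$ the row sums of $L_a$ are at most $C(\log n)^3d^a$ and its column sums are at most $4^r\ell$. For $b\le\ell$, the row sums of the symmetric matrix $\Xi_b$ are at most $C\ell^C\rho_r^b$. Hence
\[
\|L_a\|\le(\log n)^Cd^{a/2},\qquad\|\Xi_b\|\le(\log n)^C\rho_r^b .
\]

If $\cH=H$, then $T_j$ counts the non-backtracking walks of length $j$ in $G$ that are not paths. Cut such a walk at its first and last visits to $Z$. The two outer pieces are paths, so entrywise
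\[
0\le T_j\le\sum_{a+b+a'=j}L_a^\top\Xi_bL_{a'} .
\]
If $\cH=H^\circ$, then every non-backtracking walk of length $j$ in $G^\circ$ is a path. So $-T_j$ counts the paths of $G$ that use a deleted edge. Cutting at a vertex of $Z$ gives
\[
0\le-T_j\le\sum_{a+a'=j}L_a^\top L_{a'} .
\]
In both cases $\|T_j\|\le(\log n)^Ct_0^j$. Together with Step 1 and Lemma \ref{l:saw}, this proves the bound on $\|N_j\|$.

\emph{Step 3: products.} We have $T_j=I_UT_j$, so $\|P(N_j-S_j)\|\le n^{-3\alpha/8+o(1)}$. Since $\|N_j\|$ and $\|S_j\|$ are $n^{o(1)}$,
\[
\|P(N_iN_j-S_iS_j)P\|\le n^{-3\alpha/8+o(1)} .
\]
The matrix $S_iS_j$ is the walk sum of $W$ over concatenations of two paths. A term has nonzero mean only if the two paths have the same edge set, that is, if the second is the reverse of the first. Hence $\E S_iS_j=1\{i=j\}\Theta_j$, where $\Theta_j$ is diagonal and
\[
0\le(\Theta_j)_{xx}\le(P^j\mathbf 1)_x\le2C_0d^j .
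\]
Lemma \ref{l:iso} and a union bound over $i,j\le\ell$ complete the proof.
\eop

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Bai, Z. D. and Yao, J. F. (2008), ``Central limit theorems for eigenvalues in a spiked population model,'' \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 44, 447--474.

Bass, H. (1992), ``The Ihara--Selberg zeta function of a tree lattice,'' \emph{Internat. J. Math.}, 3, 717--797.

Benaych-Georges, F., Bordenave, C. and Knowles, A. (2020), ``Spectral radii of sparse random matrices,'' \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 56, 2141--2161.

Bordenave, C., Lelarge, M. and Massouli\'e, L. (2018), ``Nonbacktracking spectrum of random graphs: community detection and nonregular Ramanujan graphs,'' \emph{Ann. Probab.}, 46, 1--71.

Chin, B., Mossel, E., Sohn, Y. and Wein, A. S. (2025), ``Stochastic block models with many communities and the Kesten--Stigum bound,'' \emph{COLT}; arXiv:2503.03047.

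Dong, D. and McKenzie, T. (2026a), ``The Bethe--Hessian down to the percolation threshold,'' arXiv:2608.16672.

Dong, D. and McKenzie, T. (2026b), ``Bethe Hessian recovery through the Kesten--Stigum regime,'' arXiv:2610.41802.

Fan, Z. and Montanari, A. (2017), ``How well do local algorithms solve semidefinite programs?'' \emph{STOC}.

Friedman, J. (2008), ``A proof of Alon's second eigenvalue conjecture and related problems,'' \emph{Mem. Amer. Math. Soc.}, 195.

Hong, Y., Shu, J.-L. and Fang, K. (2001), ``A sharp upper bound of the spectral radius of graphs,'' \emph{J. Combin. Theory Ser. B}, 81, 177--183.

Hu, J., Zhang, J., Guo, J. and Zhu, J. (2020), ``Limiting laws and consistent estimation criteria for fixed and diverging number of spiked eigenvalues,'' arXiv:2012.08371.

Hwang, N., Xu, J., Chatterjee, S. and Bhattacharyya, S. (2024), ``On the estimation of the number of communities for sparse networks,'' \emph{J. Amer. Statist. Assoc.}, 119.

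Le, C. M. and Levina, E. (2022), ``Estimating the number of communities by spectral methods,'' \emph{Electron. J. Statist.}, 16; arXiv:1507.00827.

Lei, J. (2016), ``A goodness-of-fit test for stochastic block models,'' \emph{Ann. Statist.}, 44, 401--424.

Massouli\'e, L. (2014), ``Community detection thresholds and the weak Ramanujan property,'' \emph{STOC}.

Mohanty, S., Raghavendra, P. and Wu, D. X. (2024), ``Robust recovery for stochastic block models, simplified and generalized,'' \emph{STOC}; arXiv:2402.13921.

Paul, D. (2007), ``Asymptotics of sample eigenstructure for a large dimensional spiked covariance model,'' \emph{Statist. Sinica}, 17, 1617--1642.

Saade, A., Krzakala, F. and Zdeborov\'a, L. (2014), ``Spectral clustering of graphs with the Bethe Hessian,'' \emph{Advances in Neural Information Processing Systems}, 27.

Stephan, L. and Massouli\'e, L. (2022), ``Non-backtracking spectra of weighted inhomogeneous random graphs,'' \emph{Math. Stat. Learn.}, 5; arXiv:2004.07408.

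Stephan, L. and Zhu, Y. (2025), ``Community detection with the Bethe-Hessian,'' \emph{COLT}; arXiv:2411.02835.

Watanabe, Y. and Fukumizu, K. (2009), ``Graph zeta function in the Bethe free energy and loopy belief propagation,'' \emph{Advances in Neural Information Processing Systems}, 22.

Wu, Y., Ding, X., Zhang, J., Lan, W. and Tsai, C.-L. (2026), ``A spectral inference method for determining the number of communities in networks,'' arXiv:2603.04315.
\endgroup

\end{document}
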